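\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Lp}{\Delta}
\newcommand{\LF}{\widetilde{\Delta}}
\newcommand{\se}{\sigma_{\mathrm{ess}}}
\newcommand{\ka}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}[1]{\langle #1\rangle}
\newcommand{\bV}[1]{\Vert #1\Vert}

\begin{document}

\title[Rapidly branching tessellations by vertex deletion]
{The essential spectrum of rapidly branching tessellations by vertex deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Keller's theorem that the Laplacian on a planar
tessellation has no essential spectrum precisely when the curvature tends to
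$-\infty$, and that the normalized Laplacian then has essential spectrum
$\{1\}$. The isoperimetric arguments of the earlier proofs are replaced by the
deletion of a vertex of degree at most five.
\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction and main results}

The aim of this note is a simpler proof of the main theorem of M.~Keller's
paper \cite{Ke}. That theorem concerns two operators on a graph, the Laplacian
$\Lp$ and the normalized Laplacian $\LF$ (called combinatorial in \cite{Ke}).
Both are defined in Section~\ref{s:def}.

The subject goes back to H.~Donnelly and P.~Li \cite{DL}. They proved that a
complete, simply connected, negatively curved manifold has no essential
spectrum if its sectional curvature tends to $-\infty$ at infinity. For graphs,
K.~Fujiwara \cite{Fu} showed that $\se(\LF)=\{1\}$ holds exactly when the
Cheeger constant at infinity equals $1$, and he applied this to trees.

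Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph without
loops or multiple edges. It is \emph{rapidly branching} if
$$m_\infty=\sup_{K\subset V\text{ finite}}\;\inf_{v\notin K}\deg(v)$$
is infinite, that is, if for each $t$ only finitely many vertices have degree
less than $t$. We prove the result for all planar graphs, since this takes no
extra work.

\begin{Thm}\label{t:planar}
Let $G$ be planar. Then $\se(\Lp)=\emptyset$ is equivalent to
$m_\infty=\infty$, and in this case $\se(\LF)=\{1\}$.
\end{Thm}

For a tessellation with set of faces $F$, write $\deg(f)$ for the number of
vertices of a face $f$. The curvature and its upper limit at infinity are
$$\ka(v)=1-\frac{\deg(v)}{2}+\sum_{f\in F,\,v\in f}\frac{1}{\deg(f)},
\qquad
\ka_\infty=\inf_{K\subset V\text{ finite}}\;\sup_{v\notin K}\ka(v).$$
The main theorem of \cite{Ke}, which is Theorem~3 there, is the following
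special case of Theorem~\ref{t:planar}.

\begin{Thm}[Keller]\label{t:tess}
For a tessellation, $\se(\Lp)=\emptyset$ is equivalent to
$\ka_\infty=-\infty$, and in this case $\se(\LF)=\{1\}$.
\end{Thm}

The proof in \cite{Ke} estimates the Cheeger constant at infinity by counting
the faces and holes of finite subgraphs. It then uses the Cheeger inequality
of J.~Dodziuk and W.~S.~Kendall \cite{DK}, Fujiwara's theorem, a formula of
Persson type for $\inf\se$, and a comparison of the two essential spectra.

The simplest earlier proof known to us is due to M.~Bonnefont, S.~Gol\'enia
and M.~Keller \cite[Theorem~1.1]{BGK}. Their results, combined with
\cite{Fu}, also yield Theorem~\ref{t:planar}. For sparse graphs, which include
the planar ones, they prove the form inequality
\begin{equation}\label{e:BGK}
(1-\eps)\deg-C_\eps\;\leq\;\Lp\;\leq\;(1+\eps)\deg+C_\eps .
\end{equation}
They obtain it by adapting the proof of the Cheeger inequality. An edge count
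is integrated over level sets by an area and a co-area formula. The
Cauchy--Schwarz inequality then leads, after a case distinction, to a
quadratic inequality for the form of $\Lp$, whose roots are estimated.

Our contribution is to replace these steps by the induction that proves the
six colour theorem. We delete a vertex with at most five neighbours and apply
$2|ab|\leq\eps a^2+b^2/\eps$ to the deleted edges. This gives \eqref{e:BGK}
with $C_\eps=5/\eps$ (Lemma~\ref{l:form}). The constant $3(1/\eps-\eps)$ of
\cite{BGK} is smaller, but its value plays no role in the theorems.

Treating the two ends of an edge unequally is a known idea. T.~Hayes \cite{Ha}
used orientations of bounded indegree to bound the spectral radius of a planar
graph in terms of its maximal degree, see also \cite[Theorem~1.1]{DM}. Our
induction is a variant of his estimate in which each vertex keeps its own
degree, so that it remains useful when the degrees are unbounded.
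S.~Gol\'enia \cite{Go} proved \eqref{e:BGK} without isoperimetry for trees and
their perturbations, by means of a Hardy inequality.

To pass from the inequality to the two spectra we need only the following
standard fact, a simple form of Glazman's decomposition principle \cite{Gl}.
Here $l^2(V,g)$ is the $l^2$ space with a weight $g:V\to(0,\infty)$.

\begin{Prop}\label{p:ess}
Let $B$ be a self adjoint operator on $l^2(V,g)$, let $K\subset V$ be finite
and let $J\subseteq\R$ be closed. If $\bs{B\ph,\ph}_g\in J$ for every unit
vector $\ph\in D(B)$ that vanishes on $K$, then $\se(B)\subseteq J$.
\end{Prop}

Section~\ref{s:def} fixes the notation. Section~\ref{s:ess} contains the
proofs of Proposition~\ref{p:ess} and of the necessity of rapid branching.
The induction and the proofs of the theorems follow in Section~\ref{s:tess}.
Besides basic facts on self adjoint operators, we quote only one result. A
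simple planar graph with $n\geq3$ vertices has at most $3n-6$ edges
\cite[Chapter~I]{Bo}, and hence
\begin{equation}\label{e:five}
\begin{array}{c}
\text{every nonempty finite simple planar graph}\\
\text{has a vertex of degree at most five.}
\end{array}
\end{equation}

\section{The Laplacians $\Lp$ and $\LF$ in terms of one form}\label{s:def}

For $g:V\to(0,\infty)$ and $\ph:V\to\R$ put
$$\bV{\ph}_g^2=\sum_{v\in V}g(v)\ph(v)^2,
\qquad
Q(\ph)=\sum_{uv\in E}\bigl(\ph(u)-\ph(v)\bigr)^2 .$$
Each edge is counted once, and both sums may be infinite. The functions with
$\bV{\ph}_g<\infty$ form the Hilbert space $l^2(V,g)$, with scalar product
$\bs{\cdot,\cdot}_g$. We omit $g$ if $g=1$. Since $\deg\geq1$, we have
$l^2(V,\deg)\subseteq l^2(V)$.

(1.) The Laplacian $\Lp$ is the nonnegative self adjoint operator on $l^2(V)$
associated with the closure of $Q$ on the finitely supported functions. Its
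domain $D(\Lp)$ contains these functions, and for $\ph\in D(\Lp)$
$$(\Lp\ph)(v)=\sum_{u\sim v}\bigl(\ph(v)-\ph(u)\bigr),
\qquad \bs{\Lp\ph,\ph}=Q(\ph).$$

(2.) The normalized Laplacian $\LF$ is the bounded self adjoint operator on
$l^2(V,\deg)$ associated with $Q$. For $\ph\in l^2(V,\deg)$
$$(\LF\ph)(v)=\frac{1}{\deg(v)}\sum_{u\sim v}\bigl(\ph(v)-\ph(u)\bigr),
\qquad \bs{\LF\ph,\ph}_{\deg}=Q(\ph).$$

The faces of a graph embedded in $\R^2$ are the closures of the components of
its complement. The graph is a \emph{tessellation} if each face is a closed
disc bounded by a cycle, each edge belongs to exactly two faces, and two
distinct faces meet in at most a single vertex or a single edge.

\section{The essential spectrum on general graphs}\label{s:ess}

Planarity is not used in this section. Recall that $\lm\in\se(B)$ means that
the spectral projection of $B$ for every neighbourhood of $\lm$ has infinite
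rank \cite[Section~VII.3]{RS}.

\begin{proof}[Proof of Proposition~\ref{p:ess}]
Let $\lm\in\se(B)$ and $\eta>0$. The spectral subspace of $B$ for
$[\lm-\eta,\lm+\eta]$ is infinite dimensional and contained in $D(B)$.
Vanishing on $K$ imposes finitely many linear conditions, so this subspace
contains a unit vector $\ph$ that vanishes on $K$. Then
$\bs{B\ph,\ph}_g\in J$ and $|\bs{B\ph,\ph}_g-\lm|\leq\eta$. As $\eta$ is
arbitrary and $J$ is closed, $\lm\in J$.
\end{proof}

The next statement is the easy direction of the theorems, see also
\cite{Ke,Go}.

\begin{Prop}\label{p:nec}
If $\se(\Lp)=\emptyset$, then $m_\infty=\infty$.
\end{Prop}

\begin{proof}
Let $t>0$. The spectral projection $P$ of $\Lp$ for $[0,2t]$ has finite rank,
and $\Lp\geq2t(I-P)$. For the characteristic function $\delta_v$ of a vertex
$v$ this gives
$$\deg(v)=\bs{\Lp\delta_v,\delta_v}\geq2t\bigl(1-\bV{P\delta_v}^2\bigr).$$
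Since $\sum_{v}\bV{P\delta_v}^2=\operatorname{rank}P<\infty$, we get
$\deg(v)\geq t$ for all but finitely many $v$.
\end{proof}

\section{Rapidly branching planar graphs}\label{s:tess}

\begin{Lemma}\label{l:form}
Let $G$ be planar, $\ph\in l^2(V)$ and $0<\eps<1$. Then
$$(1-\eps)\bV{\ph}_{\deg}^2-\frac{5}{\eps}\bV{\ph}^2
\;\leq\;Q(\ph)\;\leq\;
(1+\eps)\bV{\ph}_{\deg}^2+\frac{5}{\eps}\bV{\ph}^2,$$
where the value $+\infty$ is allowed.
\end{Lemma}

\begin{proof}
For finite $W\subset V$ let $G_W=(W,E_W)$ be the induced subgraph and $\deg_W$
its vertex degree. We show by induction on $|W|$ that
\begin{equation}\label{e:ind}
2\sum_{uv\in E_W}|\ph(u)\ph(v)|
\;\leq\;\sum_{v\in W}\Bigl(\eps\deg_W(v)+\frac{5}{\eps}\Bigr)\ph(v)^2 .
\end{equation}
This is trivial for $W=\emptyset$. Otherwise \eqref{e:five} provides a vertex
$w\in W$ whose set $N$ of neighbours in $W$ has at most five elements. When we
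pass from $W\setminus\{w\}$ to $W$, the left side of \eqref{e:ind} grows by
$$\sum_{u\in N}2|\ph(u)\ph(w)|
\leq\sum_{u\in N}\Bigl(\eps\ph(u)^2+\frac{\ph(w)^2}{\eps}\Bigr)
\leq\eps\sum_{u\in N}\ph(u)^2+\frac{5}{\eps}\ph(w)^2 .$$
The right side grows by at least this much, because the degree of each
$u\in N$ rises by one and the summand of $w$ is added. This proves
\eqref{e:ind}.

Expanding the squares gives
$$\sum_{uv\in E_W}\bigl(\ph(u)-\ph(v)\bigr)^2
=\sum_{v\in W}\deg_W(v)\ph(v)^2-2\sum_{uv\in E_W}\ph(u)\ph(v).$$
So \eqref{e:ind} yields both asserted inequalities with $G_W$ in place of $G$.
Now let $W$ increase to $V$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:planar}]
One implication is Proposition~\ref{p:nec}. Assume now $m_\infty=\infty$ and
let $0<\eps\leq1/4$. Then $K=\{v\in V\mid\deg(v)<5/\eps^2\}$ is finite. If
$\ph\in l^2(V)$ vanishes on $K$, then
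$\frac{5}{\eps}\bV{\ph}^2\leq\eps\bV{\ph}_{\deg}^2$, and Lemma~\ref{l:form}
gives
\begin{equation}\label{e:main}
(1-2\eps)\bV{\ph}_{\deg}^2\;\leq\;Q(\ph)\;\leq\;(1+2\eps)\bV{\ph}_{\deg}^2 .
\end{equation}
In particular $Q(\ph)\geq\frac12\bV{\ph}_{\deg}^2\geq\eps^{-2}\bV{\ph}^2$.
Since $Q$ is the form of both operators, Proposition~\ref{p:ess} shows
$$\se(\Lp)\subseteq[\eps^{-2},\infty)
\qquad\text{and}\qquad
\se(\LF)\subseteq[1-2\eps,1+2\eps].$$
Letting $\eps\to0$ we obtain $\se(\Lp)=\emptyset$ and
$\se(\LF)\subseteq\{1\}$. Finally $\se(\LF)$ is not empty, because $\LF$ is a
bounded self adjoint operator on an infinite dimensional space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tess}]
Each face at a vertex $v$ has two boundary edges at $v$, and each edge belongs
to two faces. So $v$ lies in $\deg(v)$ faces. Every face has at least three
vertices, whence
$$1-\frac{\deg(v)}{2}\;\leq\;\ka(v)\;\leq\;1-\frac{\deg(v)}{6}.$$
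Thus $\ka_\infty=-\infty$ holds if and only if $m_\infty=\infty$, and
Theorem~\ref{t:planar} applies.
\end{proof}

\begin{Remark}
(1.) Planarity entered the proof of Theorem~\ref{t:planar} only through
\eqref{e:five}. With $5$ replaced by a number $k\geq5$, the same proof works
whenever every nonempty finite subgraph has a vertex of degree at most $k$.
This covers the $k$-sparse graphs of \cite{BGK}, which are defined by
$2|E_W|\leq k|W|$ for all finite $W$.

(2.) The isoperimetric statement on which the proof in \cite{Ke} rests is now
a consequence. Apply \eqref{e:main} to the characteristic function of a finite
set $W\subseteq V\setminus K$. It shows that at least
$(1-2\eps)\sum_{v\in W}\deg(v)$ edges leave $W$. Hence a rapidly branching
planar graph has Cheeger constant $1$ at infinity.
\end{Remark}

\end{document}
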